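\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\modpg}{\overline{\rho}_{E,p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Fermat's Last Theorem over quartic fields]{Fermat's Last Theorem over $\Q(\sqrt2,\sqrt7)$, $\Q(\sqrt2,\sqrt{11})$\\ and other quartic fields}
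\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $x^n+y^n=z^n$ has only trivial solutions, for every $n\ge 4$, over $\Q(\sqrt2,\sqrt7)$, $\Q(\sqrt2,\sqrt{11})$ and three further totally real quartic fields. The main tool is a criterion for Fermat's Last Theorem over a quartic field $K$ which compares $\zeta_K(-1)$ with the class number of $K(\sqrt{-3})$. It requires no computation of Hilbert newforms, and contains the theorem of Khawaja and Jarvis for $\Q(\sqrt2,\sqrt3)$ as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Wiles' proof of Fermat's Last Theorem \cite{Wiles} raised the question of which other number fields $K$ satisfy the same statement. We consider the equation
\begin{equation}\label{Fermat}
x^n+y^n=z^n,\qquad x,y,z\in K,
\end{equation}
and call a solution trivial when $xyz=0$.

Jarvis and Meekin \cite{JM} showed that over $\Q(\sqrt2)$ every solution with $n\ge4$ is trivial. Freitas and Siksek \cite{FSsmall} and Michaud-Jacobs \cite{MJ} did the same for many real quadratic fields of small discriminant. Kraus \cite{Kraus} settled all prime exponents $p\ge5$ over three cubic fields and over $\Q(\zeta_{16})^+$. There are also results for infinite families of fields \cite{FSbig,FKS,FK}, but they leave open the exponents below a bound depending on the field.

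As far as we know, the only biquadratic field over which every $n\ge4$ has been settled is $\Q(\sqrt2,\sqrt3)$, by Khawaja and Jarvis \cite{KJ}. They also examined the next two real biquadratic fields in which $2$ is totally ramified. Over $\Q(\sqrt2,\sqrt7)$ their method leads to a space of newforms of dimension $40960$, which was too large to compute. Over $\Q(\sqrt2,\sqrt{11})$ they treated all prime exponents $p \ge 5$, but not $n=6$ or $n=9$. We settle both fields, together with three others.

\begin{thm}\label{main}
Let $K$ be one of the fields
\[
\Q(\sqrt2,\sqrt7),\quad \Q(\sqrt2,\sqrt{11}),\quad \Q\Big(\sqrt{6+3\sqrt2}\Big),\quad
\Q\Big(\sqrt{3+\sqrt2}\Big),\quad \Q\Big(\sqrt{5+2\sqrt2}\Big).
\]
Then every solution to \eqref{Fermat} over $K$ with $n\ge4$ is trivial.
\end{thm}

With \cite{KJ}, this covers every real biquadratic field of conductor less than $120$ in which $2$ is totally ramified.

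Four of the five cases come from a general criterion. For a totally real field $K$, let $M=K(\omega)$, where $\omega$ is a primitive cube root of unity. Let $\chi$ be the quadratic character of $M/K$, and let $\fc\subseteq\OO_K$ be the conductor of the order $\OO_K[\omega]$. Put
\[
H_K=L(0,\chi)\sum_{\fd\mid\fc}\Norm(\fd)\prod_{\fq\mid\fd}\Big(1-\frac{\chi(\fq)}{\Norm(\fq)}\Big).
\]
Thus $H_K\ge L(0,\chi)>0$, with $H_K=L(0,\chi)$ if $3$ is unramified in $K$.

\begin{thm}\label{criterion}
Let $K$ be a totally real quartic field of class number $1$ in which $2$ is totally ramified. Suppose that
\begin{equation}\label{ineq}
\zeta_K(-1)<2H_K.
\end{equation}
\begin{enumerate}[(i)]
\item Every solution to \eqref{Fermat} over $K$ with odd $n\ge5$ is trivial.
\item If $\sqrt2\in K$, then every solution to \eqref{Fermat} over $K$ with $n\ge4$ is trivial.
\item For every prime $p\ge17$ and all $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\OO_K^*$, every solution to $\varepsilon_1x^p+\varepsilon_2y^p+\varepsilon_3z^p=0$ over $K$ is trivial.
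\end{enumerate}
\end{thm}

For $\Q(\sqrt2,\sqrt3)$ the inequality \eqref{ineq} reads $1<6$, so Theorem \ref{criterion} contains the main theorem of \cite{KJ}. For $\Q(\sqrt2,\sqrt7)$ it reads $40/3<64/3$. We treat the exponents $6$ and $9$ over infinitely many fields at once.

\begin{thm}\label{small}
Equation \eqref{Fermat} has only trivial solutions in each of the following cases:
\begin{enumerate}[(i)]
\item $n=9$, and $K$ is any quartic field in which $2$ is totally ramified;
\item $n=6$, and $K$ is any totally real quartic field containing $\sqrt2$.
\end{enumerate}
\end{thm}

The paper is arranged as follows. Section \ref{sec:mod} sets up the modular approach. In Section \ref{sec:type} we show that the newform produced by level lowering is a twist of Steinberg at the prime above $2$. We use this in place of its level. Section \ref{sec:irred} proves irreducibility. In Section \ref{sec:elim} we relate such newforms to cycles in a finite graph, and show that \eqref{ineq} forces the graph to be a tree. Section \ref{sec:small} deals with the exponents $13$, $9$, $6$ and $4$. In Section \ref{sec:fields} we deduce Theorem \ref{main} and describe the limits of the method. Several of the results we quote rest on machine computation, but the calculations made here can all be checked by hand.

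\section{The modular approach}\label{sec:mod}

Every $n\ge4$ is divisible by $4$, $6$, $9$ or a prime $p\ge5$, and every odd $n\ge 5$ is divisible by $9$ or a prime $p\ge5$. For odd $n$ we write the Fermat curve as $F_n:x^n+y^n+z^n=0$. The smallest primes are covered by known results.

\begin{lem}\label{5711}
Over a totally real quartic field, \eqref{Fermat} has only trivial solutions for $n=5,7,11$.
\end{lem}

\begin{proof}
The points of degree at most $2$ on $F_5$, and of degree at most $5$ on $F_7$ and $F_{11}$, lie on the line $x+y+z=0$ \cite{GR,Tz}. The real points of $F_n$ on this line are trivial. By \cite{KT}, a point of degree $4$ on $F_5$ lies on a rational line through a trivial point, which we may take to be $(1:-1:0)$. If the point is non-trivial, it is therefore $(x:r-x:1)$ with $r\in\Q^*$ and $x^5+(r-x)^5+1=0$. The derivative of this polynomial has just one real root, so $x$ cannot have four real conjugates.
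\end{proof}

From here to the end of Section \ref{sec:elim}, $K$ is a totally real quartic field of class number $1$ with $2\OO_K=\fP^4$. Let $p\ge13$ be prime, let $\varepsilon_i\in\OO_K^*$, and suppose that
\begin{equation}\label{abc}
\varepsilon_1a^p+\varepsilon_2b^p+\varepsilon_3c^p=0,\qquad abc\ne0.
\end{equation}
We may take $a,b,c\in\OO_K$ pairwise coprime. As $\OO_K/\fP=\F_2$, one of them is divisible by $\fP$, say $b$. Put $t=\ord_\fP(b)\ge1$. The Frey curve
\[
E:\ y^2=x(x-\varepsilon_1a^p)(x+\varepsilon_2b^p)
\]
has invariants
\[
c_4=16(\varepsilon_3^2c^{2p}-\varepsilon_1\varepsilon_2a^pb^p),\qquad
\Delta=16(\varepsilon_1\varepsilon_2\varepsilon_3)^2(abc)^{2p}.
\]
So at every prime $\fq\ne\fP$ this model is minimal and semistable, with $p\mid\ord_\fq(\Delta)$. Moreover $\ord_\fP(j)=32-2pt$. We assume that
\begin{equation}\label{pt}
p\ge17,\qquad\text{or}\qquad p=13\ \text{ and }\ t\ge2.
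\end{equation}
Then $\ord_\fP(j)$ is negative and prime to $p$. Hence $E/K_\fP$ is a twist of a Tate curve by a character of order at most $2$, and the image $\modpg(I_\fP)$ of inertia has order divisible by $p$.

We need the following two results. The second is a special case of \cite[Theorem 7]{FSbig}, which combines work of Fujiwara, Jarvis and Rajaei.

\begin{thm}[Box \cite{Box}]\label{Box}
If a totally real quartic field does not contain $\sqrt5$, then all elliptic curves over it are modular.
\end{thm}

\begin{thm}[Level lowering]\label{LL}
Let $E$ be a modular elliptic curve over a totally real field $K$. Let $p\ge5$ be a prime such that $\Q(\zeta_p)^+\not\subseteq K$, such that $e(\fp/p)<p-1$ for all $\fp\mid p$, and such that $\modpg$ is irreducible. Suppose that at each prime $\fq\nmid2$ the curve $E$ is semistable and the valuation of its minimal discriminant is divisible by $p$. Then
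\begin{equation}\label{cong}
\modpg\sim\overline\rho_{\ff,\varpi}
\end{equation}
for some Hilbert newform $\ff$ of parallel weight $2$ whose level is divisible only by primes above $2$, and some prime $\varpi\mid p$ of its coefficient field.
\end{thm}

Our field does not contain $\sqrt5$, since $2$ is totally ramified in it. As $p\ge13$, the only hypothesis of Theorem \ref{LL} left to check is irreducibility. The next three sections prove the following.

\begin{prop}\label{large}
If \eqref{ineq} holds, then \eqref{abc} has no solution satisfying \eqref{pt}.
\end{prop}

\section{Determining the local component at $\fP$}\label{sec:type}

\begin{lem}\label{steinberg}
Let $\ff$ be a newform of parallel weight $2$ and level a power of $\fP$ which satisfies \eqref{cong}. Then the local component of $\ff$ at $\fP$ is a twist of the Steinberg representation.
\end{lem}

\begin{proof}
Comparing determinants in \eqref{cong} shows that the central character of $\ff$ has $p$-power order. The narrow ray class groups of modulus $\fP^k$ are $2$-groups, so this character is trivial.

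Suppose the lemma is false. By local--global compatibility \cite{Carayol,Taylor}, $\rho_{\ff,\varpi}(I_\fP)$ is then a finite subgroup of $\SL_2(\overline{\Q}_p)$. Its order is divisible by $p\ge13$, so it is cyclic or binary dihedral, and it has a unique subgroup $\langle g\rangle$ of order $p$. This subgroup injects into the tame quotient, on which Frobenius acts by squaring. Hence $g$ is conjugate to $g^2$. If $\zeta^{\pm1}$ are the eigenvalues of $g$, we get $\zeta^2=\zeta^{\pm1}$, which is impossible for $\zeta$ of order $p$.
\end{proof}

\section{Proving irreducibility of $\modpg$}\label{sec:irred}

As in \cite{Serre,FSsmall,KJ}, we apply class field theory to the isogeny characters. Evaluating them at the element $2$ gives an argument that is uniform in $K$ and $p$. We use the following consequence of the classification of quartic torsion by Derickx and Najman \cite[Theorem 1.1]{DN}: for a prime $p\ge11$, no elliptic curve over a quartic field has $\Z/2\Z\times\Z/2p\Z$ as a subgroup of its group of rational points.

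\begin{lem}\label{irred}
Under \eqref{pt}, the representation $\modpg$ is irreducible.
\end{lem}

\begin{proof}
Suppose that its semisimplification is $\theta\oplus\theta'$, with $\theta,\theta':G_K\to\F_p^*$. By semistability, both characters are unramified at the primes not dividing $2p$. By the theory of the Tate curve we may label them so that $\theta^2$ is trivial on the decomposition group at $\fP$. Then $\theta'^2$ is unramified at $\fP$.

Let $\fp\mid p$ have ramification index $e_\fp$ and residue degree $f_\fp$, and let $\psi$ be the fundamental character of level one of $I_\fp$. Since $E$ is semistable at $\fp$,
\[
\theta|_{I_\fp}=\psi^{r_\fp},\qquad \theta'|_{I_\fp}=\psi^{e_\fp-r_\fp}\qquad\text{for some }0\le r_\fp\le e_\fp.
\]
This follows from \cite[\S3.4]{Raynaud} for good reduction, and from the Tate curve otherwise. Under local reciprocity, $\psi$ sends a unit to the inverse of the norm to $\F_p$ of its residue \cite[\S1.5]{Serre}. In particular it sends $2$ to $2^{-f_\fp}$.

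Regard $\theta^2$ as an id\`ele class character. It is trivial at $\fP$ and at the real places, and unramified at the other primes not dividing $p$. Evaluating it at the principal id\`ele $2$ gives
\[
4^s\equiv1\pmod p,\qquad s=\sum_{\fp\mid p}r_\fp f_\fp\in\{0,1,2,3,4\}.
\]
As $p\nmid 3\cdot15\cdot63$, we have $s=0$ or $s=4$. Put $\phi=\theta$ in the first case and $\phi=\theta'$ in the second. Then $\phi^2$ is unramified at all places, so $\phi^2=1$ because $K$ has class number $1$.

The character $\phi$ is a subrepresentation of the $p$-torsion of $E$ or of a curve $p$-isogenous to $E$. The twist of that curve by $\phi$ has a rational point of order $p$ and full rational $2$-torsion. This contradicts the result of Derickx and Najman.
\end{proof}

\section{Eliminating Hilbert newforms}\label{sec:elim}

We now show that \eqref{ineq} leaves no room for a newform as in Lemma \ref{steinberg}, whatever its level. All twists of the Steinberg representation have the same restriction to $\SL_2(K_\fP)$, so they can be counted together by working with quaternions of norm one. We use the standard description of Steinberg forms by harmonic functions on the edges of a tree, and Eichler's theory of quaternion orders \cite{Vigneras,Voight}.

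Let $B$ be the quaternion algebra over $K$ ramified exactly at the four real places. Let $A=\OO_K[1/2]$, let $R$ be any maximal $A$-order in $B$, and let $R^1$ be its group of elements of reduced norm $1$. Put $G=\SL_2(K_\fP)$, and let $\cT$ be its Bruhat--Tits tree, which is $3$-regular. The group $\Gamma=R^1/\{\pm1\}$ acts on $\cT$ without inversions, with finite stabilisers and finite quotient.

\begin{lem}\label{tree}
If \eqref{ineq} holds, then the graph $\Gamma\backslash\cT$ is a tree.
\end{lem}

\begin{proof}
Let $\mathcal V$ and $\mathcal E$ be the sets of vertices and edges of $\Gamma\backslash\cT$. The graph is connected, so it is enough to prove that $\#\mathcal V>\#\mathcal E$.

An element $\gamma\in\Gamma$ of finite order fixes a non-empty subtree $\cT^\gamma$, on which its centraliser $Z(\gamma)$ acts with finite quotient. Put
\[
\Eu(\gamma)=\sum_{v}\frac1{\#Z(\gamma)_v}-\sum_{e}\frac1{\#Z(\gamma)_e},
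\]
where $v$ and $e$ run over the $Z(\gamma)$-orbits of vertices and edges of $\cT^\gamma$. This is the Euler characteristic of the group $Z(\gamma)$ \cite[IX.7]{Brown}. It equals $1/\#Z(\gamma)$ if $Z(\gamma)$ is finite, and $0$ if $Z(\gamma)$ has an infinite cyclic subgroup of finite index.

Consider the pairs $(\sigma,\gamma)$, where $\sigma$ is a vertex or edge of $\cT$ fixed by $\gamma$. Count their $\Gamma$-orbits, weighting each by the inverse of the order of its stabiliser. By the class equation of $\Gamma_\sigma$, each orbit of $\sigma$ contributes $1$. Sorting by $\gamma$ instead, we obtain a case of a formula of Brown:
\begin{equation}\label{burnside}
\#\mathcal V-\#\mathcal E=\sum_{[\gamma]}\Eu(\gamma),
\end{equation}
where the sum is over the conjugacy classes of elements of finite order.

\smallskip\noindent\textbf{The identity.}
There are two $G$-orbits of vertices. By strong approximation, the $\Gamma$-orbits in either one correspond to $B^1\backslash\widehat B^1/\widehat{\OO}^1$ for a maximal $\OO_K$-order $\OO$ of $B$. Eichler's mass formula for the norm one group says that the sum of $1/\#\Gamma_v$ over these orbits is $m=2^{1-4}\zeta_K(-1)$. The corresponding sum over edges is $3m$. Hence
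\[
\Eu(1)=2m-3m=-\zeta_K(-1)/8.
\]

\noindent\textbf{The other terms are non-negative.}
If $\gamma\neq1$, a lift $\tilde\gamma\in R^1$ generates a CM quadratic extension of $K$. The elements of $R^1$ commuting with $\tilde\gamma$ give a subgroup of index at most $2$ in $Z(\gamma)$. They are $\fP$-units of $K(\tilde\gamma)$ of relative norm $1$, so they form a group of rank at most $1$, which is finite unless $\fP$ splits in $K(\tilde\gamma)$. Therefore $\Eu(\gamma)\ge0$.

\smallskip\noindent\textbf{Elements of order $3$.}
Such an element has a unique lift of order $3$ in $R^1$. So its class corresponds to an $R^1$-conjugacy class of embeddings $\iota:M\to B$ with $\iota(\omega)\in R$. Each such $\iota$ is an optimal embedding of the order $S=\iota^{-1}(R)$, which is the $A$-order of conductor $\fd$ for some $\fd\mid\fc$. The prime $\fP$ is inert in $M$. Hence the group $S^1$ of units of relative norm $1$ is finite, and $Z(\gamma)=S^1/\{\pm1\}$.

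Fix $S$. Let $U=A^*$, let $U_+$ be its totally positive subgroup, and let $h^+$ be the order of the narrow class group $\Cl^+(A)$. We have $[U:U^2]=32$ and $h^+=16/[U:U_+]$, so $[U_+:U^2]=2h^+$. By strong approximation, $\nrd(R^*)=U_+$, and the reduced norm identifies the ideal classes of $R$ with $\Cl^+(A)$.

At each prime of $A$ there is exactly one class of local optimal embeddings of $S$. Consequently the $R^*$-classes of optimal embeddings $S\to R$ correspond to one fibre of the norm map $\Pic(S)\to\Cl^+(A)$ (see \cite[Chapters 30--31]{Voight}). This map is surjective, because $\fP$ is inert in $M$ and splits completely in the class field of $\Cl^+(A)$. So there are $\#\Pic(S)/h^+$ such classes. Each is the union of
\[
[U_+:\Norm_{M/K}(S^*)]=\frac{2h^+}{[S^*:S^1U]}
\]
classes under $R^1$. As $\#Z(\gamma)=[S^1U:U]$, the total contribution of $S$ to \eqref{burnside} is
\[
\frac{2\,\#\Pic(S)}{[S^*:U]}
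=\frac{2h_M}{[\OO_M^*:\OO_K^*]}\,\Norm(\fd)\prod_{\fq\mid\fd}\Big(1-\frac{\chi(\fq)}{\Norm(\fq)}\Big).
\]
Here we have used the class number formula for orders. Inverting $2$ has no effect on it, since $\fP$ is principal and inert. Finally, the analytic class number formula gives $L(0,\chi)=8h_M/[\OO_M^*:\OO_K^*]$. The elements of order $3$ therefore contribute $H_K/4$.

\smallskip
Altogether, $\#\mathcal V-\#\mathcal E\ge H_K/4-\zeta_K(-1)/8>0$.
\end{proof}

\begin{lem}\label{noforms}
If \eqref{ineq} holds, then no Hilbert newform over $K$ of parallel weight $2$ and level a power of $\fP$ is a twist of Steinberg at $\fP$.
\end{lem}

\begin{proof}
By the Jacquet--Langlands correspondence, such a form would give an irreducible space of functions on $B^*\backslash\widehat B^*$ with the same finite local components. Fix a maximal order $\OO$, and let $V$ be the subspace fixed by $\prod_{\fq\ne\fP}\OO_\fq^*$. It is a twist of the Steinberg representation of $\GL_2(K_\fP)$. Choose $g\in\widehat B^*$, trivial at $\fP$, such that the linear form $\varphi\mapsto\varphi(g)$ is non-zero on $V$. This form is invariant under $R^1\subset G$, where $R$ is the maximal $A$-order with completions $g_\fq\OO_\fq g_\fq^{-1}$.

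As a representation of $G$, the space $V$ is irreducible. It has a non-zero vector $\varphi_0$ fixed by the stabiliser of an edge $e_0$, and no non-zero vector fixed by the stabiliser of a vertex. The group $G$ is transitive on edges, and for $e=he_0$ we put $\varphi_e=h\varphi_0$. These vectors span $V$. The sum of the $\varphi_e$ over the three edges at a vertex $v$ is fixed by $G_v$, so it is zero. Thus $e\mapsto\varphi_e(g)$ is a non-zero $\Gamma$-invariant function on edges whose sum around every vertex vanishes.

By Lemma \ref{tree}, the image of its support in $\Gamma\backslash\cT$ is a finite non-empty forest. Let $v$ be a vertex of $\cT$ above a leaf of this forest. The edges at $v$ in the support all lie in one $\Gamma$-orbit, so the sum around $v$ is not zero. This is a contradiction.
\end{proof}

Proposition \ref{large} follows from Theorems \ref{Box} and \ref{LL} and Lemmas \ref{irred}, \ref{steinberg} and \ref{noforms}.

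\section{Small integer exponents}\label{sec:small}

We must still treat $n=13$ with $t=1$, and $n=9,6,4$. For the two odd exponents we use a $2$-descent on a hyperelliptic quotient of $F_n$. Stoll \cite{Stoll}, building on \cite{McCallum,PS}, used such a descent to study the rational points of Fermat curves. We apply it to the trace of a quartic point.

\subsection{A descent for $n=9$ and $n=13$}
Let $n=2g+1$ be $9$ or $13$. Let $J$ be the Jacobian of the genus $g$ curve
\[
C:\ y^2+y=x^n,\qquad\text{that is,}\qquad (2y+1)^2=1+4x^n,
\]
and put $O=(0,0)$. Let $\lambda=2^{1/n}$, $L=\Q(\lambda)$ and $L_\lambda=\Q_2(\lambda)$. Evaluating the function $1+\lambda^2x$ on divisors of degree $0$ gives an injective homomorphism
\[
\delta:J(\Q)/2J(\Q)\longrightarrow L^*/L^{*2}.
\]
Its values have square norm, and even valuation at all primes not dividing $2n$ \cite{Schaefer}. The field $L$ has one real place. The prime dividing $n$ is totally ramified in $L$, because $(X+2)^n-2$ is Eisenstein there. Taking norms, we see that $\delta(D)$ is positive and has even valuation at \emph{every} odd prime. By Hilbert reciprocity, the quadratic Hilbert symbol of $L_\lambda$ therefore satisfies
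\begin{equation}\label{recip}
(\delta(D),\eta)_\lambda=1\qquad\text{for all }D\in J(\Q),\ \eta\in\OO_L^*.
\end{equation}

For $z\in\lambda\Z_2[\lambda]$, let $[z]$ be the class of $1+2z$ in $L_\lambda^*/L_\lambda^{*2}$. Units congruent to $1$ modulo $4\lambda$ are squares. So $z\mapsto[z]$ is a homomorphism, and it is trivial on multiples of $\lambda^{n+1}$. For a unit $\eta$ of $\Z_2[\lambda]$, define $c_k(\eta)\in\F_2$ by
\[
\frac{\lambda}{\eta}\frac{d\eta}{d\lambda}=\sum_{k=1}^{n-1}c_k(\eta)\lambda^k
\qquad\text{in }\Z_2[\lambda]/(2)=\F_2[\lambda]/(\lambda^n).
\]

\begin{lem}\label{symbol}
For $1\le i<n$ we have $([\lambda^i],\eta)_\lambda=(-1)^{c_{n-i}(\eta)}$.
\end{lem}

\begin{proof}
Write $([z],\beta)_\lambda=(-1)^{\langle z,\beta\rangle}$, with $\langle z,\beta\rangle\in\F_2$. The norm of $1+2z$ to $\Q_2$ is $1$ modulo $4$, so $\langle z,-1\rangle=0$. The Steinberg relation $(1+2z,-2z)_\lambda=1$ now gives
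\begin{equation}\label{st}
\langle z,\lambda^nz\rangle=0.
\end{equation}

Put $s_i=\langle\lambda^i,\lambda\rangle$. Then $s_i=0$ for $i>n$, and $s_n=1$ because $L_\lambda(\sqrt5)$ is the unramified quadratic extension of $L_\lambda$. By \eqref{st} we have $(n+i)s_i=0$, so $s_i=0$ for even $i$. For odd $i<n$, put $r=(n+i)/2$, so that $i<r<n$. The identity $(1+\lambda^r)^2=1+2(\lambda^r+\lambda^i)$ gives $s_i=s_r$. By descending induction, $s_i=0$ for all $i\ne n$.

Now take $z=\lambda^i(1+\lambda^j)$ in \eqref{st}. We obtain
\[
\langle\lambda^i,1+\lambda^j\rangle+\langle\lambda^{i+j},1+\lambda^j\rangle=(n+i)s_{i+j}=js_{i+j}.
\]
Hence $\langle\lambda^i,1+\lambda^j\rangle=j\sum_{k\ge1}s_{i+kj}=c_{n-i}(1+\lambda^j)$ for $i<n$. The elements $1+\lambda^j$ generate the units topologically, and the lemma follows.
\end{proof}

Suppose that $D\in J(\Q)$ has the form
\begin{equation}\label{disc}
D=P_1+P_2+P_3+P_4-4O,
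\end{equation}
where the points $P_i\in C(\overline\Q_2)$ reduce to $O$ and their sum is a $\Q_2$-rational divisor. Put
\[
u_D(T)=\prod_{i=1}^4(1+x(P_i)T)\in1+2T\Z_2[T],\qquad
w_D=\sum_{j=1}^4w_jT^j=\frac{u_D-1}{2}\bmod 2.
\]
The image of $\delta(D)$ in $L_\lambda^*/L_\lambda^{*2}$ is $u_D(\lambda^2)=[w_D(\lambda^2)]$. So \eqref{recip} and Lemma \ref{symbol} give
\begin{equation}\label{linear}
\sum_{j=1}^4w_j\,c_{n-2j}(\eta)=0\qquad\text{for every }\eta\in\OO_L^*.
\end{equation}

Now let $K$ be any quartic field with $2\OO_K=\fP^4$, and let $(a:b:c)\in F_n(K)$ be non-trivial. After scaling and permuting, $a$ and $c$ are units at $\fP$ and $t=\ord_\fP(b)\ge1$. We get two points of $C(K)$, both reducing to $O$:
\[
(x_1,y_1)=\Big(-\frac{ab}{c^2},\frac{b^n}{c^n}\Big),\qquad
(x_2,y_2)=\Big(-\frac{cb}{a^2},\frac{b^n}{a^n}\Big).
\]
Let $D_i\in J(\Q)$ be the trace from $K$ to $\Q$ of $(x_i,y_i)-O$. As $\fP$ is the only prime above $2$, each $D_i$ has the form \eqref{disc}, with $u_{D_i}=\Norm_{K/\Q}(1+x_iT)$. The coefficient of $T^4$ in $u_{D_i}$ has $2$-adic valuation $t$.

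\subsection{$n=13$}

\begin{lem}\label{13}
If $n=13$, then $t\ge2$.
\end{lem}

\begin{proof}
The thirteenth powers of the roots of $X^3+X-1$ are the roots of $X^3-13X^2+144X-1$. Evaluating at $2$, we find that $\lambda^3+\lambda-1$ has norm $\pm3^5$. Modulo $3$, the greatest common divisor of $X^3+X-1$ and $X^{13}-2$ is $X+1$. So the only prime dividing $\lambda^3+\lambda-1$ is $(\lambda+1)$, which has norm $3$. Therefore
\[
\eta=\frac{\lambda^3+\lambda-1}{(\lambda+1)^5}
\]
is a unit. In $\F_2[\lambda]/(\lambda^{13})$ we have
\[
\frac{\lambda}{\eta}\frac{d\eta}{d\lambda}=\frac{\lambda+\lambda^3}{1+\lambda+\lambda^3}+\frac{\lambda}{1+\lambda}
=\lambda^3+\lambda^5+\lambda^6+\lambda^{10}+\lambda^{12}.
\]
Thus $(c_{11},c_9,c_7,c_5)=(0,0,0,1)$, and \eqref{linear} says that $w_4=0$. For $D=D_1$ this means that $t\ge2$.
\end{proof}

\subsection{$n=9$}
Here $L=\Q(2^{1/9})$, and we need the parity of its class number.

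\begin{lem}\label{odd}
The field $L$ has no quadratic extension that is unramified at all places.
\end{lem}

\begin{proof}
Let $N=L(\zeta_9)$, a Galois field of degree $54$. Write the permutation representations attached to $\Q(\sqrt[3]2)$ and $L$ as $1+\rho$ and $1+\rho+\sigma$, and let $\psi$ be a cubic character of conductor $9$. The irreducible representations of $\Gal(N/\Q)$ are the six characters modulo $9$, the two-dimensional representations $\rho,\rho\psi,\rho\psi^2$, and the six-dimensional representation $\sigma$.

The discriminants of $\Q(\zeta_9)$, $\Q(\sqrt[3]2)$ and $L$ have $3$-adic valuations $9$, $3$ and $18$. So $\rho$ and $\sigma$ have conductor exponents $3$ and $15$ at $3$. The upper ramification breaks of $\rho$ and $\psi$ are at most $1$, so $\rho\psi$ and $\rho\psi^2$ have exponent at most $4$. The discriminant of $N$ thus has $3$-adic valuation at most $9+2(3+4+4)+6\cdot15=121$. At $2$ the ramification is tame of index $9$. The logarithm of the root discriminant of $N$ is therefore at most
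\[
\tfrac{121}{54}\log3+\tfrac89\log2<3.0779.
\]
By Poitou's unconditional bound \cite{Poitou}, the logarithm of the root discriminant of a totally imaginary field of degree $d$ is at least
\[
\gamma_0+\log(4\pi)-6.860404\,d^{-2/3},
\]
where $\gamma_0$ is Euler's constant. This exceeds $3.0782$ when $d\ge54\cdot64$. Applying it to the Hilbert class field of $N$ gives $h_N<64$.

Suppose that $L(\sqrt\alpha)/L$ is an unramified quadratic extension. The only quadratic extension of $L$ in $N$ is $L(\sqrt{-3})$, which is ramified above $3$. So $\alpha$ is not a square in $N$. Let $\tau$ generate $\Gal(N/\Q(\zeta_9))$. Then $\alpha^{1+\tau^3+\tau^6}$ is the norm of $\alpha$ to $\Q(\sqrt[3]2)$. It is a square, since the corestriction of an unramified character is unramified and $\Q(\sqrt[3]2)$ has class number $1$. Hence $\alpha$ generates, in $N^*/N^{*2}$, a non-zero module over $\F_2[\tau]/(\tau^6+\tau^3+1)=\F_{64}$. Adjoining square roots of its elements gives an unramified abelian extension of $N$ of degree $64$, which is impossible.
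\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(i)]
We show that $D_1$ and $D_2$ lie in one cyclic group, and then compare their $2$-adic logarithms.

\smallskip\noindent\textbf{Step 1.}
The ninth powers of the roots of $X^3-X^2+1$ are the roots of $X^3-7X^2+12X+1$. So $\lambda^3-\lambda^2+1$ has norm $\pm5$, as does $\lambda^2+1$, and both generate the prime $(5,\lambda-2)$. We obtain the following three units of $L$.
\[
\begin{array}{c|ccc}
\eta&\lambda-1&\lambda^3-1&(\lambda^3-\lambda^2+1)/(\lambda^2+1)\\ \hline
(c_7,c_5,c_3,c_1)&(1,1,1,1)&(0,0,1,0)&(1,1,1,0)
\end{array}
\]
By \eqref{linear}, every $D\in J(\Q)$ of the form \eqref{disc} has $w_D=0$ or $w_D=T+T^2$.

The curve $C$ has genus $4$ and good reduction at $2$. Let $\Lambda$ be the kernel of $J(\Q)\to J(\F_2)$. The regular differentials $x^{j-1}dx/(2y+1)$, for $1\le j\le4$, vanish to orders $0,1,2,3$ at $O$ on the special fibre. So $4O$ is the only effective divisor in its class on that fibre, and by Riemann--Roch every $D\in\Lambda$ has the form \eqref{disc}. The special fibre is an Artin--Schreier double cover of the line with one branch point. It therefore has $2$-rank $0$, and $J(\F_2)$ has odd order.

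Suppose that $D\in\Lambda$ and that $\delta(D)$ is a square in $L_\lambda$. Then $L(\sqrt{\delta(D)})/L$ is unramified at all places, so $\delta(D)=1$ by Lemma \ref{odd}. Hence $D\in2J(\Q)\cap\Lambda=2\Lambda$. It follows that $\Lambda/2\Lambda$ has order at most $2$. As $\Lambda$ is a finitely generated subgroup of a pro-$2$ group, it is cyclic. If it is non-zero, it has a generator $D_0$ with $w_{D_0}=T+T^2$.

\smallskip\noindent\textbf{Step 2.}
For $1\le j\le4$, let $\ell_j:\Lambda\to\Q_2$ be the homomorphism given by integrating $x^{j-1}dx/(2y+1)$. For $D$ as in \eqref{disc}, put $q_j(D)=\frac1j\sum_ix(P_i)^j$, so that
\[
\sum_{j\ge1}q_j(D)T^j=-\log u_D(-T).
\]
Expanding $(2y+1)^{-1}=(1+4x^9)^{-1/2}$ on the residue disc of $O$ gives
\[
\ell_j(D)=\sum_{k\ge0}(-1)^k\binom{2k}{k}q_{j+9k}(D).
\]
Suppose that $u_D(-T)=1+2^mW$, with $m\ge1$ and $W\in T\Z_2[T]$. The $r$th term $\pm2^{rm}W^r/r$ of the logarithm has degree at most $4r$. It is divisible by $2^m$, and by $2^{m+1}$ if $r\ge3$. So $2^{m+1}\mid q_j(D)$ for $j\ge9$. As $\binom{2k}k$ is even for $k\ge1$, we have
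\begin{equation}\label{ellq}
\ell_j(D)\equiv q_j(D)\pmod{2^{m+2}},
\end{equation}
and also
\begin{equation}\label{qW}
2^{-m}\sum_{j\ge1}q_j(D)T^j\equiv
\begin{cases}W+W^2&\text{if }m=1\\ W&\text{if }m\ge2\end{cases}\pmod2.
\end{equation}

Now let $m$ be the largest integer with $u_{D_1}\equiv1\pmod{2^m}$, so that $1\le m\le t$. The lowest term of $W\bmod2$ survives in \eqref{qW}. So the least valuation among $\ell_1(D_1),\dots,\ell_4(D_1)$ is exactly $m$. In particular $\Lambda\ne0$. Applying \eqref{ellq} and \eqref{qW} to $D_0$ gives
\[
(\ell_1,\ell_2,\ell_3,\ell_4)(D_0)\equiv(2,0,0,2)\pmod4.
\]
Writing $D_i=k_iD_0$, we conclude that $\ord_2(k_1)=m-1$.

\smallskip\noindent\textbf{Step 3.}
The element $\xi=-x_2/x_1=-c^3/a^3$ satisfies $\xi^3=1+b^9/a^9$. Since $\OO_K/\fP=\F_2$, the element $\xi^2+\xi+1$ is a unit at $\fP$, and so $\xi\equiv1\pmod{\fP^{9t}}$. Hence $x_2\equiv-x_1\pmod{\fP^{10t}}$. The coefficients of $u_{D_2}(T)-u_{D_1}(-T)$ therefore have $2$-adic valuation at least $\lceil10t/4\rceil\ge t+2\ge m+2$. Taking logarithms and using \eqref{ellq}, we obtain
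\[
\ell_j(D_2)\equiv(-1)^j\ell_j(D_1)\pmod{2^{m+2}}.
\]
For $j=1$ this gives $k_2\equiv-k_1\pmod{2^{m+1}}$, and for $j=4$ it gives $k_2\equiv k_1\pmod{2^{m+1}}$. Thus $2^m\mid k_1$, contradicting Step 2.
\end{proof}

\subsection{$n=6$}
Let $k=\Q(\sqrt2)$, and consider the elliptic curves
\[
E_1:\ Y^2=X^3-1,\qquad E_2:\ Y^2=X^3+4.
\]
For $d=-1,-8,4,32$, the group of rational points of $Y^2=X^3+d$ has order $2,2,3,1$ respectively \cite{Cremona}. These four curves are $E_1$, $E_2$ and their twists by $2$. Hence $E_1(k)$ and $E_2(k)$ are finite, with odd parts of orders $1$ and $3$. Over $k$, the curve $E_2$ has no point of order $2$, and the only such point on $E_1$ is $Q_0=(1,0)$. On $E_1$ we have
\begin{equation}\label{translate}
(X(Q)-1)(X(Q_0-Q)-1)=3.
\end{equation}
As $\sqrt3\notin k$, this shows that $Q_0\notin 2E_1(k)$. Therefore
\[
E_1(k)=\{0,Q_0\},\qquad E_2(k)=\{0,(0,\pm2)\}.
\]

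\begin{proof}[Proof of Theorem \ref{small}(ii)]
Suppose that $x^6+y^6=1$ with $x,y\in K^*$, and write $\alpha\mapsto\alpha'$ for the non-trivial automorphism of $K/k$. The points
\[
Q_x=(x^{-2},y^3/x^3),\qquad Q_y=(y^{-2},x^3/y^3)
\]
lie on $E_1$. If both had trace $Q_0$ in $E_1(k)$, then \eqref{translate} would give $\beta\beta'=9$, where
\[
\beta=(x^{-2}-1)(y^{-2}-1)=1-\frac{x^2+y^2-1}{x^2y^2}.
\]
But in each real embedding we have $0<x^2,y^2<1$, so $x^2+y^2>x^6+y^6=1$ and $0<\beta<1$. Hence one of the two traces is $0$.

Say $Q_y'=-Q_y$. Then $y'=\pm y$, and $(x/y)'=-x/y$ because $K$ is real. So one of $x,y$ lies in $k$, and the square of the other lies in $k$. Exchanging them if necessary, we have $y\in k$ and $x^2\in k$. The identity $(1+y^6)^2=x^{12}+4y^6$ shows that
\[
\Big(\frac{x^4}{y^2},\frac{1+y^6}{y^3}\Big)\in E_2(k).
\]
This forces $x=0$, a contradiction.
\end{proof}

\subsection{$n=4$}
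This case is known. Khawaja and Jarvis \cite[\S6]{KJ} showed that a non-trivial point of the Fermat quartic over a quadratic extension of $\Q(\sqrt2)$ can occur only when that extension is $\Q(\sqrt2,i)$, $\Q(\sqrt2,\sqrt{-7})$, $\Q(\sqrt[4]2)$ or $\Q(i\sqrt[4]2)$. This also follows from earlier work of Ishitsuka, Ito and Ohshita \cite[Theorem 7.3]{IIO}. None of these fields is totally real.

\begin{proof}[Proof of Theorem \ref{criterion}]
Part (iii) is contained in Proposition \ref{large}. The exponent $13$ is excluded by the same proposition and Lemma \ref{13}. Together with Lemma \ref{5711} and Theorem \ref{small}(i), this proves (i). Part (ii) follows from (i), Theorem \ref{small}(ii) and the case $n=4$.
\end{proof}

\section{Applications to particular quartic fields}\label{sec:fields}

We now prove Theorem \ref{main}. Each field below is totally real and contains $\sqrt2$, and $2$ is totally ramified in it. Write $\chi_d$ for the quadratic character of discriminant $d$. We use $\zeta(-1)=-1/12$ and the following values, which come from $L(1-r,\psi)=-B_{r,\psi}/r$.
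\[
\begin{array}{c|ccccc}
d&8&12&24&28&56\\ \hline
L(-1,\chi_d)&-1&-2&-6&-8&-20
\end{array}
\qquad
\begin{array}{c|cccccc}
d&-3&-4&-8&-24&-84&-168\\ \hline
L(0,\chi_d)&1/3&1/2&1&2&4&4
\end{array}
\]

\subsection{$K=\Q(\sqrt2,\sqrt7)$}
The class number is $1$ \cite[\S7]{KJ}, and $3$ is unramified. We have
\[
\zeta_K(-1)=\tfrac1{12}\cdot1\cdot8\cdot20=\tfrac{40}3,\qquad H_K=\tfrac13\cdot2\cdot4\cdot4=\tfrac{32}3,
\]
so Theorem \ref{criterion} applies.

For comparison, the field $\Q(\sqrt2,\sqrt3)$ has class number $1$, $\zeta_K(-1)=1$ and $L(0,\chi)=1/3$. There $\fc$ is the prime of norm $9$, which splits in $M=\Q(\zeta_{24})$, so $H_K=3$.

\subsection{$K=\Q(\sqrt2,\sqrt{11})$}
Khawaja and Jarvis \cite[\S7]{KJ} proved that \eqref{Fermat} has only trivial solutions over this field for every prime $n\ge5$. Section \ref{sec:small} supplies $n=4,6,9$.

\subsection{$K=\Q(\sqrt{6+3\sqrt2})$}
Let $\phi$ be the character modulo $16$ with $\phi(-1)=-1$ and $\phi(3)=i$. Then $K$ is the cyclic field cut out by $\chi_{-3}\phi$. The field $\Q(\zeta_{48})^+$ has class number $1$ \cite[Theorem 11.1]{Washington} and is a quadratic extension of $K$ ramified at $\fP$. So $K$ has class number $1$. From $L(-1,\chi_{-3}\phi)=-16+6i$ and $L(0,\phi)=1+i$ we get
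\[
\zeta_K(-1)=\tfrac1{12}\cdot292=\tfrac{73}3,\qquad L(0,\chi)=\tfrac13\cdot2\cdot2=\tfrac43.
\]
We have $3\OO_K=\fq^2$ with $\Norm(\fq)=9$. The field $M$ is the compositum of $K$ and the field cut out by $\phi$. So $M/K$ is unramified at $\fq$, and we have $\fc=\fq$ and $\chi(\fq)=\phi(9)=-1$. Therefore $H_K=\frac43(1+10)=\frac{44}3$, and \eqref{ineq} holds.

\subsection{$K=\Q(\sqrt{3+\sqrt2})$ and $K=\Q(\sqrt{5+2\sqrt2})$}
Write $K=k(\sqrt\alpha)$, where $k=\Q(\sqrt2)$ and $\alpha=3+\sqrt2$ or $5+2\sqrt2$. Put $\pi=1+\sqrt\alpha$ or $(1+\sqrt\alpha)/\sqrt2$ respectively. The minimal polynomial of $\pi$ over $k$ is Eisenstein at $\sqrt2$, with constant term $-2-\sqrt2$ and discriminant $4\alpha$ or $2\alpha$. So $\fP=(\pi)$, and $K$ has discriminant $d_K=7168$ or $4352$.

The Minkowski bounds are less than $8$ and $7$ respectively. The primes $3$ and $5$ are inert in $k$, and in the first field the only prime of norm $7$ is $(\sqrt\alpha)$. Hence both fields have class number $1$.

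The functional equation and the inequality $\zeta_K(2)\le\zeta_k(2)^2$ give
\[
\zeta_K(-1)\le(d_K/64)^{3/2}\zeta_k(-1)^2\le112^{3/2}/144<9.
\]
Let $h$ be the class number of the CM field $k(\sqrt{-3\alpha})$, which has the same units as $k$. Factorising $L(s,\chi)$ gives
\[
L(0,\chi)=L(0,\chi_{-3})\,L(0,\chi_{-24})\cdot2h=4h/3.
\]
The three primes $(\sqrt2)$, $(3)$ and $(\alpha)$ of $k$ ramify in $k(\sqrt{-3\alpha})$, so $4\mid h$ by genus theory. Thus $2H_K\ge32/3>9$, and \eqref{ineq} holds. This finishes the proof of Theorem \ref{main}.

\subsection{More general fields}
Let $d\equiv3\pmod4$ be positive and squarefree. By Lemma \ref{5711} and Section \ref{sec:small}, Fermat's Last Theorem for $n\ge4$ over $\Q(\sqrt2,\sqrt d)$ reduces to the prime exponents $p\ge13$. We are not able to settle those exponents for infinitely many $d$. Indeed $\zeta_K(-1)\gg d_K^{3/2}$ while $H_K\ll_\epsilon d_K^{1/2+\epsilon}$, so \eqref{ineq} holds for only finitely many quartic fields. Beyond that range, the newforms carried by the cycles of the graphs $\Gamma\backslash\cT$ have to be eliminated by other means.

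\end{document}
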